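\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\vec n}
\newcommand{\w}{\mathsf w}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Soliton resolution for the equivariant CS--LL equation]{Soliton resolution below the Bogomolny energy for the equivariant Chern--Simons gauged Landau--Lifshitz equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of $m$--equivariant solutions, $m\ge2$, of the Chern--Simons gauged Landau--Lifshitz equation with potential $\kappa(1-u_3)^2$, $\kappa<1$, in two regimes with energy at most $4\pi m$. Every such solution of small mass is global and splits asymptotically, in $H^1$, into one precessing ground state and a free Schr\"odinger wave. For $\kappa$ close to $1$, resolution into a solitary wave and radiation also holds near each noncritical BPS soliton, in a neighborhood independent of $\kappa$. In particular, the near-BPS ground states shown to be orbitally stable by Jin, Seok and Yuan are asymptotically stable. The proof includes the classical easy-axis Landau--Lifshitz equation and gives the asymptotic stability of its topological solitons of small mass. No spectral hypothesis and no weighted decay of the data are assumed.
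\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A planar ferromagnet carries topological textures which keep their shape while the spins precess about a fixed axis \cite{KIK}. Gustafson and Shatah \cite{GS} proved orbital stability of such waves under equivariant perturbations. Jin, Seok and Yuan \cite{JSY} recently treated the Chern--Simons gauged equation. They built an $H^2$ local theory and proved orbital stability under a nondegeneracy condition, which they verified near the self-dual (BPS) point. These results leave open what a perturbed soliton eventually does. It could oscillate forever, wander along the soliton family, or radiate and settle down.

For the isotropic Schr\"odinger map equation the equivariant solitons are static harmonic maps. Their asymptotic stability was proved for $m\ge4$ in \cite{GKT} and for $m=3$ in \cite{GNT}. The case $m=2$ is studied in \cite{BPT}, and blow-up occurs for $m=1$ \cite{MRR}. Asymptotic stability of one-dimensional walls is the subject of \cite{IMS,LWZ}. We know of no such theorem for a precessing soliton in the plane, with or without a gauge field. The obstacle is that the differentiated field no longer vanishes on the soliton, and its equation has a source which does not decay in time.

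We use the differentiated field of \cite{CSU,GKT}, the localized orthogonality condition of \cite{GNT}, and the resolvent multiplier of \cite{BPST}. Three further points drive the proof. First, the gauge-covariant self-dual field solves an exact equation whose potential is repulsive at every noncritical BPS profile. Second, below the energy $4\pi m$ this field is no larger than the inverse length of the soliton's tail, which compensates for the slow decay of that tail. Third, the energy then pins the scale of the soliton, so that no normal form is needed.

\subsection{The Chern--Simons gauged Landau--Lifshitz system}
Let $\n=(0,0,1)$, $D_\mu u=\partial_\mu u+A_\mu(\n\times u)$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. For $u:\R^{2+1}\to\mathbb S^2$ the system is
\begin{gather*}
D_0u=u\times D_jD_ju-2\kappa(1-u_3)(\n\times u),\qquad F_{12}=1-u_3,\\
F_{01}=\langle\n\times u,D_2u\rangle,\qquad F_{02}=-\langle\n\times u,D_1u\rangle .
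\end{gather*}
Let $R_\alpha$ be the rotation about $\n$, let $(r,\chi)$ be polar coordinates, and put $u=R_{-m\chi}v(r,t)$. In the Coulomb gauge the system reduces \cite[Section 2]{JSY} to the case $g=1$, $\delta=1-\kappa$ of
\begin{equation}\label{eq}
v_t=v\times\Big(\Delta_rv+\Big\{\frac{p^2}{r^2}v_3+2(g-\delta)(1-v_3)+k\Big\}\n\Big).
\end{equation}
Here $\Delta_r=\partial_r^2+r^{-1}\partial_r$ and
\[
p=m-g\int_0^r(1-v_3)s\,ds,\qquad k=-g\int_r^\infty p\,(1-v_3^2)\frac{ds}s .
\]
We allow any $g\ge0$ and $\delta>0$, and we fix $m\ge2$ throughout. The rescaling $v(\lambda r,\lambda^2t)$ replaces $(g,\delta)$ by $(\lambda^2g,\lambda^2\delta)$. The value $g=0$ gives the ungauged equation.

\subsection{Energy, admissible data, and resolution}
Let $\mathcal X_m^2$ be the set of equivariant maps with $u-\n\in H^2(\R^2)$ and $v(0)=-\n$. A map $u\in\mathcal X_m^2$ is \emph{admissible} if $g>0$, or if $g=0$ and $u-\n\in H^\infty$. Set
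\begin{gather*}
M(u)=\int_{\R^2}(1-u_3),\qquad \mathsf P(u)=\int_{\R^2}(1-u_3)^2,\\
E(u)=\frac12\int_{\R^2}\Big(|v_r|^2+\frac{p^2}{r^2}(1-v_3^2)\Big)+(g-\delta)\mathsf P(u).
\end{gather*}
The mass $M$ and the energy $E$ are conserved, and $E$, $gM$, $\delta M$ are scale invariant. The Bogomolny value $4\pi m$ is the energy of a collapsed harmonic bubble.

A \emph{solitary wave} of frequency $\omega$ is a map $Q\in\mathcal X_m^2$ for which $R_{\omega t}Q$ is a solution. Its orbit is $\mathcal O(Q)=\{R_\gamma Q:\gamma\in\R\}$. Identify $\R^3$ with $\mathbb C\times\R$. We say that a global solution \emph{resolves} if there are solitary waves $Q_\pm$ with frequencies $\omega_\pm>0$, functions $\phi_\pm\in H^1(\R^2;\mathbb C)$, and a phase $\gamma(t)$ such that, as $t\to\pm\infty$,
\begin{equation}\label{res}
\big\|u(t)-R_{\gamma(t)}Q_\pm-(e^{it\Delta}\phi_\pm,0)\big\|_{H^1}\to0,\qquad \gamma(t)/t\to\omega_\pm,
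\end{equation}
and
\begin{equation}\label{split}
M(u)=M(Q_\pm)+\tfrac12\|\phi_\pm\|_2^2,\qquad E(u)=E(Q_\pm)+\tfrac12\|\nabla\phi_\pm\|_2^2 .
\end{equation}
We call $Q$ \emph{asymptotically stable} if, for every $\eps>0$, admissible data close enough to $\mathcal O(Q)$ in $H^1$ give global solutions which stay within $\eps$ of $\mathcal O(Q)$ in $H^1$ and resolve with $\|Q_\pm-Q\|_{H^1}+\|\phi_\pm\|_{H^1}\le\eps$.

\subsection{Main results}
The first theorem describes the whole region $E\le4\pi m$ at small mass. The data are not assumed to be close to a given soliton, and the radiation may carry almost all of the mass.

\begin{thm}[Resolution at small mass]\label{thm1}
There is $\eps_0=\eps_0(m)>0$ with the following property. For all $g\ge0$ and $\delta>0$ there is a curve of solitary waves $Q^\mathfrak m$ of mass $\mathfrak m$, $0<\mathfrak m\le\eps_0/(g+\delta)$, such that:
\begin{enumerate}
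\item Every admissible $u_0$ with
\[
E(u_0)\le4\pi m,\qquad (g+\delta)M(u_0)\le\eps_0
\]
gives a global solution which resolves, and $Q_\pm$ lie on this curve.
\item Each $Q^\mathfrak m$ is asymptotically stable and has $E(Q^\mathfrak m)<4\pi m$.
\item Up to rotation, $Q^\mathfrak m$ is the only minimizer of $E$ among admissible maps of mass $\mathfrak m$.
\end{enumerate}
\end{thm}

For the Chern--Simons system this covers every $\kappa<1$. The second theorem concerns solitons of large mass. Let $\Theta_\nu$, $0<\nu<m-1$, be the polar angles of the noncritical BPS solitons for $g=1$ \cite[Lemma 6.4]{JSY}. They satisfy $\Theta_\nu'=-(p/r)\sin\Theta_\nu$ with $p(\infty)=1+\nu$, and their masses fill the interval $(0,2\pi(m-1))$.

\begin{thm}[Resolution near a BPS soliton]\label{thm2}
Let $g=1$ and $0<\nu<m-1$. There is $\eps>0$ such that, for $0<1-\kappa\le\eps$, every $u_0\in\mathcal X_m^2$ with
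\[
E(u_0)\le4\pi m,\qquad \|\arccos u_{0,3}-\Theta_\nu\|_{L^2\cap L^\infty}\le\eps
\]
gives a global solution which resolves. Every solitary wave satisfying these two conditions is asymptotically stable.
\end{thm}

The next corollary applies to all ground states for which \cite{JSY} verifies the nondegeneracy condition.

\begin{corollary}[Near-BPS ground states]\label{cor1}
Let $\lambda_*$ be as in \cite[Corollary 1.3]{JSY}, and let $\mathcal K\subset(0,\lambda_*)$ be a compact interval. If $1-\kappa>0$ is small enough and $\omega/(1-\kappa)\in\mathcal K$, then every $m$--equivariant minimizer of $E+\omega M$ is asymptotically stable.
\end{corollary}

\begin{corollary}[The easy-axis equation]\label{cor2}
Consider $u_t=u\times(\Delta u+u_3\n)$ with $u_0\in\mathcal X_m^2$ and $u_0-\n\in H^\infty$. If
\[
M(u_0)\le2\eps_0,\qquad \frac12\int_{\R^2}\big(|\nabla u_0|^2+1-u_{0,3}^2\big)\le4\pi m+M(u_0),
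\]
then $u$ is global and $R_tu(t)$ resolves. The equivariant ground states of mass at most $2\eps_0$ are asymptotically stable in this rotating frame.
\end{corollary}

We do not treat $m=1$, the critical profile $\nu=0$, perturbations without symmetry, or radiation of large mass.

\subsection{Organization of the paper}
Section~\ref{s2} derives the exact equations. Section~\ref{s3} constructs the solitary waves, with bounds uniform as $\delta\downarrow0$. Section~\ref{s4} contains the linear estimates and the decomposition of a map. Section~\ref{s5} proves global bounds and $H^2$ continuation. Section~\ref{s6} proves scattering and completes the main results.

\section{The self-dual field and its exact equations}\label{s2}

Norms of radial functions are taken on $\R^2$. We write $(Tf)(r)=\int_r^\infty f(s)\,ds/s$; the operator $T$ is bounded on $L^2$. The following facts are imported.

\smallskip\noindent
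(a) If $g>0$, scale to $g=1$. Then \eqref{eq} is locally well-posed in $\mathcal X_m^2$, conserves $E$ and $M$, and continues while the $H^2$ norm is bounded. Smooth data are dense, and their solutions stay smooth while that norm is bounded \cite[Theorem 1.1, Lemmas 3.4 and 3.10]{JSY}.

\smallskip\noindent
(b) For $m\ge2$ one has $|v_r|/r+|(v_1,v_2)|/r^2\lesssim|D^2u|$ and $\|\nabla u\|_\infty\lesssim\|D^2u\|_2$ \cite[proof of Lemma 3.4]{JSY}. If $g=0$, smooth data have unique smooth solutions which continue while $\int\|\nabla u\|_\infty^2dt$ is finite \cite[Theorem 1]{dLG}, hence while the $H^2$ norm is bounded.

\smallskip\noindent
(c) Along $v$ there is a unique parallel unit tangent field $e(r)$ with $e(\infty)=(-1,0,0)$. If $u_j\to u$ in $H^1$ within $\mathcal X_m^2$, then $v_j\to v$ and $e_j\to e$ uniformly \cite[Lemmas 3.2 and 3.3]{JSY}.

\smallskip
For a tangent vector $Y$ put $[Y]=Y\cdot e+iY\cdot(v\times e)$, and define
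\[
c=v_3,\quad \psi=[v_r],\quad \zeta=[\n-cv],\quad q=\psi-\frac pr\zeta,\quad \rho=\Re(q\bar\zeta).
\]
The rotation $R_\gamma$ multiplies $\psi,\zeta,q$ by $e^{i\gamma}$. For $v=(\sin\theta,0,\cos\theta)$ one has $\zeta=\sin\theta$ and $\psi=-\theta'$. Unlike the modified field of \cite{JSY}, our $q$ vanishes on BPS solitons. By (c), the map $u\mapsto(q,\zeta)$ is continuous from $H^1$ to $L^2\times L^2$. Directly from the definitions,
\begin{equation}\label{ode}
|\zeta|^2=1-c^2,\quad \zeta_r=-c\psi,\quad c_r=\rho+\frac pr|\zeta|^2,\quad p_r=-gr(1-c).
\end{equation}
Since $|\psi|^2+p^2|\zeta|^2/r^2=|q|^2+2pc_r/r$, an integration by parts gives
\begin{equation}\label{bog}
E(u)=4\pi m+\tfrac12\|q\|_2^2-\delta\,\mathsf P(u).
\end{equation}

\begin{lemma}[Exact equations]\label{exact}
Solutions of \eqref{eq} satisfy
\begin{align}
iq_t+\Delta_rq&=\cV q-2\delta c_r\zeta,\label{qeq}\\
i\zeta_t+\Delta_r\zeta&=\cU\zeta-c_rq,\label{zeq}
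\end{align}
with the real potentials
\begin{align*}
\cV&=\frac{1-2pc+p^2}{r^2}+g(1-c)+N,\\
\cU&=\frac{p^2(2c^2-1)}{r^2}+gc(1-c)-\frac{2p\rho}r+N,\\
N&=-\tfrac12|q|^2-\delta|\zeta|^2+T\Big(|q|^2+\frac{2p\rho}r\Big)+gT(r\rho).
\end{align*}
Moreover,
\begin{equation}\label{alt}
T(r\rho)=1-c-T(p|\zeta|^2).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{alt} follows from \eqref{ode}. It suffices to treat smooth solutions, since (a) and (c) allow passage to the limit. Put $w=[v_t]$ and $\alpha=e_t\cdot(v\times e)$, so that $\alpha(\infty)=0$. Differentiating the frame gives
\[
\psi_t+i\alpha\psi=w_r,\qquad \zeta_t+i\alpha\zeta=-cw,\qquad \alpha_r=-\Im(w\bar\psi).
\]
Write $\mathcal Dq=q_r+(1-pc)q/r$. By \eqref{ode},
\begin{equation}\label{tension}
\psi_r+\frac\psi r=\mathcal Dq-g(1-c)\zeta-\frac{p^2c}{r^2}\zeta .
\end{equation}
In view of \eqref{alt}, equation \eqref{eq} therefore reads
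\begin{equation}\label{vel}
w=i(\mathcal Dq+\Phi\zeta),\qquad \Phi=gT(r\rho)-2\delta(1-c).
\end{equation}
Also $rc_t=-\partial_r(r\Im(q\bar\zeta))$, whence $p_t=-gr\Im(q\bar\zeta)$ and
\[
q_t+i\alpha q=\Big(\partial_r+\frac{pc}r\Big)w+g\Im(q\bar\zeta)\zeta .
\]
We insert
\begin{align*}
\Big(\partial_r+\frac{pc}r\Big)\mathcal Dq&=\Delta_rq-\Big\{\frac{1-2pc+p^2}{r^2}+\frac{p\rho}r-gc(1-c)\Big\}q,\\
\Big(\partial_r+\frac{pc}r\Big)(\Phi\zeta)&=(2\delta c_r-g\rho)\zeta-c\Phi q,
\end{align*}
and use $(\rho+i\Im(q\bar\zeta))\zeta=|\zeta|^2q$. This gives \eqref{qeq} with $N=\alpha+p\rho/r+c\Phi$. Since $\Re(\bar\zeta\,\mathcal Dq)=\rho_r+\rho/r+c|q|^2$, we have
\[
\alpha_r=-\tfrac12(|q|^2)_r-\frac{|q|^2}r-\frac pr\Big(\rho_r+\frac\rho r\Big)-\Phi c_r .
\]
Hence $N_r=-\frac12(|q|^2)_r-|q|^2/r-2p\rho/r^2-g\rho+2\delta cc_r$, which integrates to the stated formula. Finally, add the identities
\[
i\zeta_t=\alpha\zeta+c(\mathcal Dq+\Phi\zeta),\qquad \Delta_r\zeta=-c_r\psi-c(\psi_r+\psi/r),
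\]
and use \eqref{tension} to obtain \eqref{zeq}.
\end{proof}

Put $\Psi=e^{i(m+1)\chi}q$. From \eqref{tension},
\begin{equation}\label{lap}
[\Delta u+|\nabla u|^2u]=\mathcal Dq-g(1-c)\zeta+\frac{m^2-p^2}{r^2}c\zeta .
\end{equation}
Together with (b), this gives $|\nabla\Psi|\lesssim|D^2u|+|\zeta|$ on sets of bounded mass. Thus $q$, $q_r$ and $q/r$ are bounded in $L^2$ on compact time intervals.

\section{Precessing solitary waves near a BPS profile}\label{s3}

Fix $g_0\ge0$ and a solution of
\[
\Theta'=-\frac{p_\Theta}r\sin\Theta,\qquad \Theta(0)=\pi,\quad\Theta(\infty)=0,\quad p_\Theta(\infty)>1,
\]
where $p_\Theta$ is computed with $g=g_0$. We shall use $\Theta=2\arctan r^{-m}$ for $g_0=0$, and $\Theta=\Theta_\nu$ for $g_0=1$. Fix exponents
\[
1<\mu<\mu_1<\min\{2,p_\Theta(\infty)\}.
\]
Unless stated otherwise, constants depend only on these choices. Put
\[
L=\delta^{-1/2},\qquad \Lambda=L^{2-\mu},\qquad \vartheta=\sqrt\delta\,\Lambda=\delta^{(\mu-1)/2}.
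\]
The length of the soliton's tail will be $L$. The quantity $\Lambda$ is large, while $\vartheta\to0$ as $\delta\to0$.

\subsection{The profile equations}
Given $a\in\R$ and a continuous $b$ with $0\le b\le B\delta r$, let $y$ be the global solution of the Volterra equation
\begin{equation}\label{volt}
y(r)=-m\log r+a-\int_0^rb\,ds+g\int_0^rs\log\frac rs\,(1+\tanh y)\,ds .
\end{equation}
Put $\theta=2\arctan e^y$, $S=\sin\theta$ and $c=\cos\theta$. Then $y'=-p/r-b$, so the profile $(S,0,c)$ has $\zeta=S$ and $q=bS$. The profile $\Theta$ corresponds to $b=0$, $g=g_0$ and some $a=a_0$.

As $|a-a_0|+|g-g_0|+B\delta\to0$, we have, uniformly in $b$,
\begin{equation}\label{conv}
\|p-p_\Theta\|_\infty+\|\theta-\Theta\|_{L^2\cap L^\infty}\to0,\quad p\ge\mu_1,\quad S\lesssim\min\{r^m,r^{-\mu_1}\}.
\end{equation}
Indeed, on $(0,R]$ this is continuous dependence in \eqref{volt}. Beyond $R$, as long as $p\ge\mu_1$, we have $e^{y(r)}\le e^{y(R)}(R/r)^{\mu_1}$. Thus $p(R)-p(r)\lesssim R^2e^{2y(R)}$, which is small for large $R$. A continuity argument gives \eqref{conv}. We work in this parameter range from now on.

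By \eqref{vel}, the profile is a solitary wave of frequency $\omega$ exactly when $\mathcal Dq+(\Phi+\omega)S=0$. With $\Omega=\omega+g\int_r^\infty S^2b\,ds$, this becomes
\begin{equation}\label{ric}
b'+\Big(\frac{1-2pc}r-cb\Big)b+\Omega=2\delta(1-c),\qquad \Omega'=-gS^2b .
\end{equation}

\begin{lemma}[A linear two-point problem]\label{twopt}
Let $p,c,S$ be as above. Let $\mathfrak b$ and $F$ be continuous, with $0\le\mathfrak b\le2B\delta r$ and $F$ bounded. The system
\[
\hat b'+\Big(\frac{1-2pc}r-c\mathfrak b\Big)\hat b+\Omega=F,\qquad\Omega'=-gS^2\hat b
\]
has exactly one solution with $\hat b/r$ and $\Omega$ bounded. It satisfies
\[
\inf F\le\Omega\le\sup F,\qquad|\hat b|\le C_0r\|F\|_\infty,
\]
with $C_0$ independent of $B$. If $F$ is strictly decreasing, then $\hat b\ge0$.
\end{lemma}

\begin{proof}
Let $\varrho=\exp\int_1^r((1-2pc)/s-c\mathfrak b)\,ds$. By \eqref{conv}, $\varrho$ increases near zero, is comparable to $1$ on fixed annuli, and $r^{2\mu-1}\varrho$ decreases for large $r$. Hence, for fixed $r_0>0$,
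\begin{equation}\label{rho}
\int_0^r\varrho\lesssim r\varrho(r)\quad(r\le r_0),\qquad\int_r^\infty\varrho\lesssim r\varrho(r)\quad(r\ge r_0).
\end{equation}
The function $j=\varrho\hat b$ solves $j'=\varrho(F-\Omega)$. So $\hat b/r$ is bounded if and only if $j(0)=j(\infty)=0$, and then $|\hat b|\lesssim r\|F-\Omega\|_\infty$. In particular $F$ and $\Omega$ have the same mean with respect to $\varrho\,dr$.

If $g=0$, then $\Omega$ is this mean. Let $g>0$, and suppose that $\Omega>\sup F$ on a maximal interval. At its left end $j\le0$, because either that end is $0$ or $\Omega'\ge0$ there. On the interval $j$ strictly decreases, so $\Omega$ increases. The interval is therefore unbounded and $j(\infty)<0$, a contradiction. The lower bound is symmetric. This proves the estimates and uniqueness.

For bounded $G$, with $\varrho$--mean $\overline G$, put
\[
\mathcal KG=g\int_r^\infty\frac{S^2}{\varrho}\int_0^s\varrho\,(G-\overline G)\,ds'\,ds .
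\]
Since $rS^2$ is integrable, $\mathcal K$ is compact on bounded continuous functions. The system is equivalent to $\Omega=\overline F+\mathcal K(F-\Omega)-\overline{\mathcal K(F-\Omega)}$, so existence follows from the Fredholm alternative.

Finally, let $F$ be strictly decreasing and suppose that $j<0$ on a maximal interval. There $j'/\varrho=F-\Omega$ is strictly decreasing. As $j$ vanishes at both ends, this forces $j>0$, a contradiction.
\end{proof}

We fix $B=4C_0$. Below, $\cV_\Theta=r^{-2}(1-2p_\Theta\cos\Theta+p_\Theta^2)+g_0(1-\cos\Theta)$.

\begin{prop}[The solitary-wave family]\label{family}
If $|a-a_0|+|g-g_0|+\delta$ is small, then \eqref{volt}, \eqref{ric} have exactly one solution with $0\le b\le B\delta r$ and $\Omega$ bounded. It defines a solitary wave $Q_a$ with frequency $\omega_a\asymp\delta$ and $E(Q_a)<4\pi m$. The family is Lipschitz in $a$. With $\w=\langle r\rangle^{-\mu}e^{-\tau_0r/L}$ for a constant $\tau_0>0$,
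\begin{equation}\label{prof}
\begin{gathered}
S_a+|\partial_aS_a|\lesssim\w,\qquad q_a+|\partial_aq_a|\lesssim\delta r\w,\\
S_a+rq_a\lesssim\min\{\w,r^m,r^{-\mu_1}\}.
\end{gathered}
\end{equation}
For $a>\tilde a$ one has $y_a-y_{\tilde a}\asymp a-\tilde a$ on $(0,1]$, and
\begin{equation}\label{mono}
M(Q_a)-M(Q_{\tilde a})\gtrsim a-\tilde a,\qquad E(Q_{\tilde a})-E(Q_a)\gtrsim\delta(a-\tilde a).
\end{equation}
Moreover $|N_a|\lesssim\vartheta r^{-2}$, and $\|r^2(\cV_a-\cV_\Theta)\|_\infty\to0$ as $|a-a_0|+|g-g_0|+\delta\to0$.
\end{prop}

We shall constantly use the following consequences of \eqref{prof} and the form of $\w$:
\begin{equation}\label{weights}
\begin{aligned}
\|\w\|_2+\|r\w\|_\infty&\lesssim1,&\qquad\|r\w\|_2+\|r^2\w\|_\infty&\lesssim\Lambda,\\
\|q_a\|_2+\|rq_a\|_\infty&\lesssim\sqrt\delta\,\vartheta,&\|rq_a\|_2+\|r^2q_a\|_\infty&\lesssim\vartheta .
\end{aligned}
\end{equation}
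The second line also holds for $\partial_aq_a$.

\begin{proof}
\emph{Step 1: existence.}
Send $b$ to the solution $\hat b$ of Lemma~\ref{twopt} with $\mathfrak b=b$ and $F=2\delta(1-c)$. This $F$ is strictly decreasing, so the convex set $\{0\le b\le B\delta r\}$ is mapped into itself. The derivatives $\hat b'$ are locally bounded, so the image is relatively compact for locally uniform convergence. Continuity follows from the uniqueness in the lemma. The Schauder--Tychonoff theorem gives a solution of \eqref{ric}.

\emph{Step 2: frequency and decay.}
For any solution in the stated class, $0\le\Omega\le4\delta$ and $\Omega$ is nonincreasing. Also $\Omega(0)\ge\overline F\gtrsim\delta$ and $|\Omega'|\lesssim\delta r$, so $\Omega(r_0)\gtrsim\delta$ at some fixed $r_0>0$. For $r\ge r_0$, \eqref{rho} gives $b\le\varrho^{-1}\int_r^\infty\varrho\,\Omega\lesssim r\Omega$. Thus $\Omega'\ge-CrS^2\Omega$, and $\omega=\Omega(\infty)\asymp\delta$.

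For $r\ge L$, \eqref{ric} now implies $b'\le2m\sqrt\delta\,b+b^2-\omega/2$. If $b<2\tau_0\sqrt\delta$ at such a point, with $\tau_0$ small, then $b$ later becomes negative. Hence $b\ge2\tau_0\sqrt\delta$ for $r\ge L$, and
\[
S\lesssim\w_1:=\langle r\rangle^{-\mu_1}e^{-2\tau_0r/L}.
\]
This gives the bounds in \eqref{prof} without $a$--derivatives. By \eqref{lap}, $Q_a\in\mathcal X_m^2$. For $g=0$ it is admissible by elliptic regularity. The inequality $E(Q_a)<4\pi m$ follows from \eqref{bog} and \eqref{weights}.

\emph{Step 3: differences.}
Take two solutions, with parameters $a\ge\tilde a$. Write $f^\#=f-\tilde f$ and $D=\sup|b^\#|/r$. We have $|S^\#|\lesssim\w_1|y^\#|$ and $|c^\#|+|(S^2)^\#|\lesssim\w_1^2|y^\#|$. By \eqref{volt},
\[
|y^\#(r)|\le a^\#+Dr^2+C\log(e+r)\int_0^rs(1+|\log s|)\w_1^2|y^\#|\,ds .
\]
Since $\int s^3(1+|\log s|)\w_1^2\,ds\lesssim\Lambda^2$, Gronwall's inequality yields
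\begin{equation}\label{ydiff}
|y^\#|\lesssim(a^\#+\Lambda^2D)\log(e+r)+Dr^2 .
\end{equation}
Consequently
\[
\|p^\#\|_\infty+\|\langle r\rangle^2c^\#\|_\infty+\int_0^\infty r|(S^2)^\#|\,dr\lesssim a^\#+\Lambda^2D .
\]
The pair $b^\#$, $\Omega^\#-G$, where $G=g\int_r^\infty\tilde b\,(S^2)^\#ds$, solves the system of Lemma~\ref{twopt} with
\[
\mathfrak b=b+\tilde b,\qquad F=\frac{2\tilde b}r(pc)^\#+(\tilde b^2-2\delta)c^\#-G .
\]
Therefore $D+\|\Omega^\#\|_\infty\lesssim\delta a^\#+\vartheta^2D$, and the last term is absorbed. This proves uniqueness and the Lipschitz bound for $\omega_a$. With \eqref{ydiff} it completes \eqref{prof}.

\emph{Step 4: monotonicity and the potential.}
Let $a^\#>0$. For $r\le\tau_1L$, with $\tau_1$ small, we have $Dr^2\le a^\#$. The nonlinearity in \eqref{volt} is increasing, so $y^\#\ge a^\#/2$ on this interval. The region $r>\tau_1L$ contributes $O(\vartheta^2a^\#)$ to $M^\#$ and $\mathsf P^\#$. Hence $M^\#\gtrsim a^\#$ and $\mathsf P^\#\gtrsim a^\#$. As $|(\|q\|_2^2)^\#|\lesssim\delta\vartheta^2a^\#$, \eqref{mono} follows from \eqref{bog}.

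The bound on $N_a$ follows from \eqref{weights} and $\|r^2Tf\|_\infty\le\|r^2f\|_\infty$. The last assertion then follows from \eqref{conv}.
\end{proof}

\section{Linear estimates and modulation}\label{s4}

\subsection{Repulsivity and Strichartz estimates}
On a time interval put
\[
\|f\|_{\cS}=\|f\|_{L_t^\infty L_x^2}+\|f\|_{L^4_{t,x}}+\|f/r\|_{L^2_{t,x}},\qquad
\cS^*=L^{4/3}_{t,x}+r^{-1}L^2_{t,x}.
\]
We write $H_j=-\Delta_r+j^2/r^2$. All operators are defined by their quadratic forms.

\begin{lemma}[Linear estimate]\label{linear}
Let $U\in C^1(0,\infty)$ be bounded and nonincreasing with $\inf U>0$, and let $H=-\Delta_r+U/r^2$. If $if_t-Hf=F$, then
\[
\|f\|_{\cS}\lesssim\|f(0)\|_2+\|F\|_{\cS^*}.
\]
If the right side is finite on $[0,\infty)$, then $e^{itH}f(t)$ converges in $L^2$. The hypotheses hold for $U=r^2\cV_\Theta$.
\end{lemma}

\begin{proof}
We use the multiplier of \cite{BPST}. Let $s=\Re\tau>0$, $G\in C_c^\infty(0,\infty)$, and $\phi=r^{1/2}e^{\tau r}(H+\tau^2)^{-1}G$. Then
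\[
-\phi''+2\tau\phi'+\frac{U-1/4}{r^2}\phi=r^{1/2}e^{\tau r}G .
\]
Multiply by $re^{-2sr}\bar\phi'$, take the real part, and integrate. The boundary terms vanish along sequences, since the resolvent maps into the form domain. With $W=(1+2sr)e^{-2sr}$ and $U'\le0$ we get
\[
\frac12\int_0^\infty W\Big(|\phi'|^2+\frac{U-1/4}{r^2}|\phi|^2\Big)dr\le\|rG\|_2\Big(\int_0^\infty W|\phi'|^2dr\Big)^{1/2}.
\]
As $W'\le0$, expanding $\int W|\phi'-\phi/2r|^2$ gives $\int W|\phi'|^2\ge\frac14\int W|\phi|^2/r^2$. Hence $r^{-1}(H+\tau^2)^{-1}r^{-1}$ is bounded on $L^2$ uniformly in $\tau$. By Kato's theory \cite{Kato} and Plancherel's theorem in time, the estimate holds for the norms $\|f\|_{L^\infty L^2}+\|f/r\|_{L^2L^2}$ when $F\in r^{-1}L^2_{t,x}$.

The operator $H_1$ is the free Laplacian on the first angular mode. For it, the free Strichartz estimate, duality and the Christ--Kiselev lemma \cite{CK} give the full statement. For general $U$ we argue as in \cite{RS}. Write $f=f^0+f^1$, where $f^0$ solves the $H_1$--equation with the initial data and the $L^{4/3}$ part of $F$. Then $f^1$ solves the $H$--equation with a source in $r^{-1}L^2_{t,x}$, so $f^1/r\in L^2_{t,x}$. Moving $(U-1)r^{-2}f^1$ to the right side gives its remaining norms. Convergence follows by applying the estimate on $[t,\infty)$.

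For the BPS profile, $U=1-2pc+p^2+g_0r^2(1-c)$ is bounded and at least $(p_\Theta(\infty)-1)^2$. By \eqref{ode} with $q=0$,
\[
U'=-2pc'-g_0r(1-c)\{3p-2+(p-2)c\}.
\]
Here $c'>0$. The braces are affine in $c$ and equal $2p$ at $c=-1$ and $4(p-1)$ at $c=1$. Thus $U'<0$.
\end{proof}

\subsection{Decomposition and pointwise recovery}
Put $\sigma=g+\delta$, $\theta=\arccos v_3$, and
\[
d(u)=\|\theta-\Theta\|_\infty+\sqrt\sigma\,\|\theta-\Theta\|_2 .
\]
We consider maps and parameters with
\begin{equation}\label{tube}
|g-g_0|+\delta\le\eps_1,\qquad d(u)\le\eps_1,\qquad\|q\|_2\le\eps_1 .
\end{equation}
In this section and the next, $o(1)$ tends to zero with $\eps_1$. Under \eqref{tube} we have $\|p-p_\Theta\|_\infty=o(1)$ and $\sqrt\sigma\|\zeta\|_2\lesssim1$.

Let $r_1>0$ be small, and let $\varphi\ge0$ be a fixed bump function rescaled to $(r_1,2r_1)$. Define $a$ and $\gamma$ by
\begin{equation}\label{orth}
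\int\varphi\,\zeta\,dr=e^{i\gamma}\int\varphi\,S_a\,dr .
\end{equation}
On the support of $\varphi$ we have $|\zeta|=\sin\Theta+o(1)$ and $|\partial_r\arg\zeta|\lesssim|q|$. By Proposition~\ref{family}, $a\mapsto\int\varphi S_a$ is bi-Lipschitz. So \eqref{orth} determines $a=a_0+o(1)$ and $\gamma$ modulo $2\pi$. Set
\[
\beta=q-e^{i\gamma}q_a,\quad z=\zeta-e^{i\gamma}S_a,\quad\xi=c-c_a,\quad\eta=p-p_a,
\]
so that $\|\xi\|_\infty+\|\eta\|_\infty=o(1)$. Define
\[
Z(r)=\int_0^\infty\min\Big\{\frac rs,\frac sr\Big\}^{\mu}|\beta(s)|\,ds,\qquad\ell=\|\beta/r\|_2 .
\]
Since $\mu>1$, the Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{hardy}
\|Z\|_\infty+\|Z/r\|_2\lesssim\|\beta\|_2,\qquad\|Z/r\|_4\lesssim\|\beta\|_4,\qquad\|Z/r^2\|_2\lesssim\ell .
\end{equation}
Also $Z(s)\le\max\{r/s,s/r\}^\mu Z(r)$ for all $r,s>0$.

\begin{lemma}[Pointwise recovery]\label{recovery}
For suitable $r_1$ and small $\eps_1$,
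\[
|z|+|\xi|\lesssim Z,\qquad|\xi|\lesssim\w Z+|z|^2,\qquad|\eta|\lesssim r^2\ell .
\]
\end{lemma}

\begin{proof}
We may take $\gamma=0$. We may also assume $Z>0$, after replacing $|\beta|$ by a positive majorant. Subtracting \eqref{ode} for the two maps and using \eqref{prof} gives
\begin{equation}\label{zode}
z_r+\frac{pc}rz=-c\beta+O\Big(\frac{\min\{r^m,r^{-\mu_1}\}}r(|\eta|+|\xi|)\Big),\qquad\eta_r=gr\xi .
\end{equation}
On the polar regions $r\le2r_1$ and $r\ge R$, with $R$ large, we have $|c+c_a|\ge1$ and hence $|\xi|\le(|\zeta|+S_a)|z|$.

\emph{The inner region.}
Here constants do not depend on $r_1$. Let $I=\int_0^{2r_1}|z|s\,ds$. For $r\le2r_1$,
\[
|z_r-mz/r|\le|\beta|+\epsilon|z|/r+Cr^{m-1}I,
\]
where $\epsilon$ is as small as we like when $r_1$ and $\eps_1$ are small. By \eqref{orth}, $r^{-m}z$ has mean zero for the weight $r^m\varphi$. Integration over $[r_1,2r_1]$ and absorption give $|z|\lesssim Z(r_1)+r_1^mI$ on that interval. For $r<r_1$ we integrate the inequality $|z|_r\ge\mu|z|/r-|\beta|-Cr^{m-1}I$ from $r$ to $r_1$. This yields
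\[
|z(r)|\lesssim Z(r)+(r/r_1)^\mu r_1^mI .
\]
As $\mu<2$, it follows that $I\lesssim r_1^2Z(r_1)+r_1^{m+2}I$. For small $r_1$ we conclude that $|z|\lesssim Z$ on $(0,2r_1]$ and $|\eta(r_1)|\lesssim Z(r_1)$. We now fix $r_1$.

\emph{The middle region.}
On $[r_1,R]$, \eqref{ode} gives $|(z,\xi,\eta)_r|\le C_R(|\beta|+|(z,\xi,\eta)|)$. By Gronwall's inequality, $|(z,\xi,\eta)|\le C_RZ$ there.

\emph{The outer region.}
For large $R$ and small $\eps_1$ we have $pc\ge\mu_1$ on $[R,\infty)$. Let $A=\sup_{[R,R']}|z|/Z$. For $R\le r\le R'$,
\[
|\eta(r)|\le C_RZ(R)+gA\,r^\mu Z(r)\int_R^r(|\zeta|+S_a)s^{1-\mu}ds\le(C_R+CA)r^\mu Z(r).
\]
Here we used $g(\|\zeta\|_2+\|S_a\|_2)\lesssim1$ and $\mu>1$. Thus \eqref{zode} gives
\[
|z|_r+\frac{\mu_1}r|z|\le|\beta|+(C_R+CAR^{\mu-\mu_1})\frac Zr .
\]
Since $\int_R^r(s/r)^{\mu_1}Z(s)\,ds/s\lesssim Z(r)$, we obtain $A\le C_R+CAR^{\mu-\mu_1}$. For large $R$ this bounds $A$ independently of $R'$.

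The bounds for $z$ and $\xi$ follow. Finally,
\[
|\eta|\lesssim g\int_0^r(\w+|z|)Zs\,ds\lesssim g(\|\w\|_2+\|z\|_2)\,r^2\|Z/r^2\|_2\lesssim r^2\ell .\qedhere
\]
\end{proof}

\section{Global bounds and continuation}\label{s5}

For a solution satisfying \eqref{tube} on an interval containing $0$, put
\[
X=\delta^{-1/2}\|\beta\|_{\cS},\quad Y=\sqrt\sigma\|z\|_{\cS},\quad X_0=\delta^{-1/2}\|\beta(0)\|_2,\quad Y_0=\sqrt\sigma\|z(0)\|_2 .
\]
On compact intervals $X$ and $Y$ are finite and depend continuously on the endpoints. By \eqref{zeq} and \eqref{orth}, $\gamma$ can be chosen $C^1$ and $a$ is locally Lipschitz.

\begin{prop}[Global bounds]\label{main}
For every $K\ge1$ there is $\eps>0$ with the following property. If $u_0$ is admissible and
\begin{equation}\label{hyp}
|g-g_0|+\delta\le\eps,\qquad d(u_0)\le\eps,\qquad\|q(0)\|_2^2\le K\delta,
\end{equation}
then the solution is global and satisfies \eqref{tube} for all $t$. On $\R$,
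\begin{equation}\label{final}
X\lesssim X_0+Y_0,\qquad Y+\sup_t|a(t)-a(0)|\le C_K(Y_0+\vartheta X_0).
\end{equation}
Moreover $\dot\gamma-\omega_a\in L^2(\R)$, and both $i\beta_t-H_{m+1}\beta$ and $iz_t-H_mz$ belong to $\cS^*$.
\end{prop}

\subsection{The difference equations}
We first work on an interval on which \eqref{tube} holds and
\begin{equation}\label{boot}
\vartheta X\le\eps_1,\qquad Y\le\eps_1 .
\end{equation}
Subtracting the equations for $R_{\omega_at}Q_a$ from \eqref{qeq} and \eqref{zeq} gives
\begin{equation}\label{beq}
i\beta_t+\Delta_r\beta=\cV\beta+F,\qquad iz_t+\Delta_rz=\cU_az+F',
\end{equation}
where
\begin{align*}
F&=(\cV-\cV_a)e^{i\gamma}q_a-2\delta(c_r\zeta-e^{i\gamma}c_a'S_a)+e^{i\gamma}\{(\dot\gamma-\omega_a)q_a-i\partial_tq_{a(t)}\},\\
F'&=(\cU-\cU_a)\zeta-(c_rq-e^{i\gamma}c_a'q_a)+e^{i\gamma}\{(\dot\gamma-\omega_a)S_a-i\partial_tS_{a(t)}\}.
\end{align*}

\begin{lemma}[Nonlinear estimates]\label{nonlin}
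Under \eqref{tube} and \eqref{boot}, one has $|\dot a|+|\dot\gamma-\omega_a|\lesssim\ell$ and
\begin{align}
\|(\cV-\cV_\Theta)\beta\|_{\cS^*}&\le o(1)\sqrt\delta\,X,\label{n1}\\
\|F\|_{\cS^*}&\lesssim\sqrt\delta\,\{(\vartheta+Y^2)X+\vartheta Y^2\},\label{n2}\\
\sqrt\sigma\|F'\|_{\cS^*}&\lesssim\vartheta X+o(1)Y.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{prof}, \eqref{weights}, \eqref{hardy} and Lemma~\ref{recovery} throughout. Put $J=|\beta|+Z/r$. Then $\|J\|_{\cS}+\|\ell\|_{L^2_t}\lesssim\sqrt\delta X$, and $\Lambda\sqrt\delta X=\vartheta X$.

\emph{Step 1: the potentials.}
The basic differences obey
\begin{gather*}
|\rho-\rho_a|\lesssim(\w+|z|)|\beta|+q_aZ,\qquad\big||q|^2-q_a^2\big|\lesssim|\beta|^2+|\beta|/r,\\
|\xi|+\big||\zeta|^2-S_a^2\big|\lesssim\w Z+|z|^2 .
\end{gather*}
We write the last term of $N$ in the form \eqref{alt}. Then
\begin{equation}\label{Vdiff}
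|\cV-\cV_a|+|\cU-\cU_a|\lesssim\frac{|\eta|}{r^2}+G+TG,
\end{equation}
where
\[
G=\frac Jr+|\beta|^2+\w Z+\sigma|z|^2+\w^2|\eta| .
\]
In $L^2_{t,x}$ these five terms are bounded by constant multiples of $\sqrt\delta X$, $\delta X^2$, $\|r^2\w\|_\infty\sqrt\delta X$, $Y^2$ and $\|r^2\w^2\|_2\sqrt\delta X$, respectively. Therefore
\begin{equation}\label{G}
\|G+TG\|_{L^2_{t,x}}\lesssim\vartheta X+Y^2 .
\end{equation}
At each time, the Cauchy--Schwarz inequality also gives
\begin{equation}\label{Gloc}
\int_{r_1}^\infty G\,\frac{ds}s\lesssim\big(1+\|\beta\|_2+\|\w\|_2+\sigma\|z\|_2+\|\w\|_2^2\big)\ell\lesssim\ell .
\end{equation}

\emph{Step 2: the sources.}
By \eqref{ode}, $|c_a'|\lesssim\w^2/r$ and $|c_r-c_a'|\lesssim(\w+|z|)J+\w^2|\eta|/r$. Hence
\begin{align}
|c_r\zeta-e^{i\gamma}c_a'S_a|&\lesssim(\w^2+|z|^2)J+r\w^2\ell,\label{src1}\\
|c_rq-e^{i\gamma}c_a'q_a|&\lesssim(\w+|z|)J^2+r^{-2}J+r^{-1}\w\ell .\label{src2}
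\end{align}
We place $|z|^2J$, $|z|J^2$ and $\w J^2=(r\w)(J/r)J$ in $L^{4/3}_{t,x}$, and the other terms in $r^{-1}L^2_{t,x}$. This gives
\[
\delta\|c_r\zeta-e^{i\gamma}c_a'S_a\|_{\cS^*}\lesssim(\vartheta+Y^2)\sqrt\delta X,\qquad
\sqrt\sigma\|c_rq-e^{i\gamma}c_a'q_a\|_{\cS^*}\lesssim\vartheta X .
\]

\emph{Step 3: the parameters.}
Integrate the equation for $z$ against $\varphi\,dr$. The time derivative disappears by \eqref{orth}, and $\Delta_r$ can be moved onto $\varphi$. By \eqref{Vdiff}, \eqref{Gloc} and \eqref{src2},
\[
\Big|(\dot\gamma-\omega_a)\int\varphi S_a\,dr-i\frac d{dt}\int\varphi S_{a(t)}\,dr\Big|\lesssim\ell .
\]
The real and imaginary parts give $|\dot\gamma-\omega_a|+|\dot a|\lesssim\ell$. The modulation terms therefore contribute $O(\vartheta\sqrt\delta X)$ to $\|F\|_{\cS^*}$ and $O(\vartheta X)$ to $\|F'\|_{\cS^*}$.

\emph{Step 4: products with the potentials.}
Let $W$ be either difference in \eqref{Vdiff}. For $f=\beta$ or $f=z$, \eqref{G} gives
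\[
\|Wf\|_{\cS^*}\lesssim(\|\eta\|_\infty+\vartheta X+Y^2)\|f\|_{\cS}=o(1)\|f\|_{\cS}.
\]
With Proposition~\ref{family} this proves \eqref{n1}. For $f=q_a$ or $f=S_a$ we use $|\eta|\lesssim r^2\ell$ instead:
\[
\|rWf\|_{L^2_{t,x}}\lesssim\sup_t\|rf\|_2\,\sqrt\delta X+\sup_t\|rf\|_\infty(\vartheta X+Y^2).
\]
The right side is $O(\sqrt\delta\,\vartheta(X+Y^2))$ for $q_a$ and $O(\vartheta X+Y^2)$ for $S_a$. Adding the contributions proves \eqref{n2} and \eqref{n3}.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}

\emph{Step 1: dispersive bounds.}
Apply Lemma~\ref{linear} to $\beta$ with $H=-\Delta_r+\cV_\Theta$. By \eqref{n1} and \eqref{n2}, $X\lesssim X_0+o(1)X+\vartheta Y^2$.

For $z$ we use the constant $U=p_\Theta(\infty)^2$. The function $r^2\cU_a-U$ is bounded. By \eqref{conv} and Proposition~\ref{family}, it is as small as we like on $r\ge R'$ if $R'$ is large and $\eps_1$ is small. That region is absorbed by the linear estimate. On $r\le R'$ we use $|z|/r\lesssim R'Z/r^2$. With \eqref{n3} this gives $Y\lesssim Y_0+o(1)Y+\vartheta X$. Fixing $\eps_1$ small, we conclude that
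\begin{equation}\label{XY}
X\lesssim X_0+\vartheta Y_0,\qquad Y\lesssim Y_0+\vartheta X_0 .
\end{equation}
By \eqref{hyp} and \eqref{weights}, $X_0\lesssim\sqrt K$.

\emph{Step 2: the energy pins the scale.}
Since $\cV$ is real, the first equation in \eqref{beq} gives
\[
\big|\|\beta(t)\|_2^2-\|\beta(0)\|_2^2\big|\lesssim\|F\|_{\cS^*}\|\beta\|_{\cS}\lesssim\delta X\{(\vartheta+Y^2)X+\vartheta Y^2\}.
\]
By \eqref{bog},
\begin{equation}\label{Eexp}
E(u)=E(Q_a)+\tfrac12\|\beta\|_2^2+\Re\langle\beta,e^{i\gamma}q_a\rangle-\delta\{\mathsf P(u)-\mathsf P(Q_a)\}.
\end{equation}
The inner product is $O(\delta\vartheta X)$. Moreover,
\[
|\mathsf P(u)-\mathsf P(Q_a)|\lesssim\int(\w^2|\xi|+\xi^2)\lesssim\|Z\|_\infty+\|z\|_2^2\|Z\|_\infty^2\lesssim\sqrt\delta X+X^2Y^2 .
\]
Energy conservation, \eqref{mono} and \eqref{XY} now give $|a(t)-a(0)|\le C_K(Y_0+\vartheta X_0)$.

\emph{Step 3: closing the bootstrap.}
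Keep $\eps_1$ fixed and let $\eps\to0$. Then $\vartheta\to0$, and $a(0)\to a_0$ by the construction in \eqref{orth}. Also $Y_0\to0$. Indeed, on a fixed disk $|z(0)|\lesssim\sqrt{K\delta}$, and outside a large disk we use $|z|\le|\theta-\Theta|+\Theta+S_a$. Since $|\theta-\theta_a|\lesssim|z|+|\xi|$,
\[
d(u(t))+\|q(t)\|_2\lesssim\sqrt\delta(1+X)+Y+d(Q_{a(t)}).
\]
The right side tends to zero with $\eps$, by Steps 1 and 2 and \eqref{conv}. Thus \eqref{tube} and \eqref{boot} hold initially and are strictly improved. They persist on the maximal existence interval, together with \eqref{final}. We choose $\eps$ so that this remains true with $2\eps$ and $2K$ in \eqref{hyp}.

\emph{Step 4: $H^2$ continuation.}
In this step constants may depend on $g$ and $\delta$. Suppose first that the data are smooth, so that $\nabla\Psi\in L^\infty_{t,\rm loc}(L^2\cap L^4)$. Put $\mathcal A(t)=1+\|\beta(t)\|_4$. By Lemma~\ref{recovery},
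\[
\|q\|_4+\|\zeta/r\|_4+\|\zeta\|_4\lesssim\mathcal A,\qquad\|\psi\|_2\lesssim1,
\]
and $\mathcal A\in L^4_t$ on every bounded part of the maximal interval. Write $\cV=(m+1)^2r^{-2}+W_1+W_2-\frac12|q|^2$, with $W_2=2g(1-c)-\delta|\zeta|^2$ and
\[
W_1=\frac{(p+1)^2-(m+1)^2-2p(1+c)}{r^2}+T\Big(|q|^2+\frac{2p\rho}r-gp|\zeta|^2\Big).
\]
We have $|p-m|\lesssim\min\{r^2,1\}$, and $1+c\le|\zeta|^2$ on $(0,r_1)$. Using \eqref{ode} and $r\partial_rTf=-f$, we find
\[
\|W_1\|_2+\|r\partial_rW_1\|_2\lesssim\mathcal A^2,\qquad\|W_2\|_2+\|\partial_rW_2\|_2\lesssim1 .
\]
Also $|q|/r\le|\nabla\Psi|$ and
\[
|\nabla(e^{i(m+1)\chi}c_r\zeta)|\lesssim|\zeta|^2|\nabla\Psi|+|\zeta|(|q|+|\zeta|/r)^2+|\zeta|^3 .
\]
Thus \eqref{qeq} implies
\[
\|\nabla(i\Psi_t+\Delta\Psi)\|_{4/3}\lesssim\mathcal A^2(\mathcal A+\|\nabla\Psi\|_4).
\]
Split a bounded interval into finitely many pieces on which $\|\mathcal A\|_{L^4_t}$ is small. The free Strichartz estimate bounds $\|\nabla\Psi\|_{L^\infty_tL^2_x}$ in terms of $\|u_0-\n\|_{H^2}$ and the length of the interval. By \eqref{lap} and the Gagliardo--Nirenberg inequality,
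\[
\|\Delta u\|_2\lesssim1+\|\nabla\Psi\|_2+\|\nabla u\|_4^2\lesssim1+\|\nabla\Psi\|_2 .
\]
So the solution is global by (a) or (b). For $g>0$ and $H^2$ data, smooth approximations satisfy \eqref{hyp} with $2\eps$ and $2K$, and the bound just obtained is uniform along them. Continuous dependence then gives global existence.

The last assertions of the proposition follow from Lemma~\ref{nonlin}, because $r^2\cV_\Theta$ and $r^2\cU_a$ are bounded. \qed

\section{Scattering and asymptotic stability}\label{s6}

In the first two subsections $g$ and $\delta$ are fixed, and constants may depend on them.

\subsection{Recovery of the map}

\begin{lemma}[From the fields to the map]\label{map}
Let $u_j\in\mathcal X_m^2$ have fields $q_j=q_a+\beta_j$, $\zeta_j=S_a+z_j$ and $c_j=c_a+\xi_j$. Assume that $\beta_j$ and $z_j$ are bounded in $L^2$, that $\beta_j\to0$ in $L^2_{\rm loc}(\R^2)$, and that $\|z_j/r\|_2+\|z_j\|_\infty+\|\xi_j\|_\infty\to0$. Then
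\[
\|u_j-Q_a-(e^{-im\chi}z_j,0)\|_{H^1}\to0 .
\]
\end{lemma}

\begin{proof}
The $p_j$ are bounded and converge locally uniformly to $p_a$. Hence $\psi_j-\psi_a-\beta_j\to0$ in $L^2$. By \eqref{ode}, $\partial_rz_j$ is bounded in $L^2$ and tends to zero locally, while $\partial_r\xi_j\to0$ in $L^2$.

Fix $R$ with $c_a>1/2$ on $[R,\infty)$. There $\xi_j\to0$ in $H^1$. On this region compare $e$ with the frame obtained by parallel transport from $\n$ along meridians. If $\varpi$ denotes the angle between the two frames, then
\[
v_1+iv_2=e^{i\varpi}\zeta,\qquad\varpi(r)=\int_r^\infty\frac{\Im(q\bar\zeta)}{1+c}\,ds .
\]
Now $|\Im(q_j\bar\zeta_j)|\le|\beta_j|(S_a+|z_j|)+q_a|z_j|$, which tends to zero in $L^1(dr)$ and in $L^2(r\,dr)$ on $[R,\infty)$. So $\|\varpi_j\|_\infty+\|\partial_r\varpi_j\|_2\to0$ there. This proves the assertion on $|x|\ge R$ and shows that the frames converge at $r=R$.

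The frame $(v,e,v\times e)$ solves a linear ODE whose coefficients are $\Re\psi$ and $\Im\psi$. Hence $u_j\to Q_a$ in $H^1$ on each annulus $r_0\le|x|\le R$. On $|x|<r_0$ the Dirichlet integral $\int(|\psi_j|^2+m^2|\zeta_j|^2/r^2)$ converges to that of $Q_a$, which is small with $r_0$. Finally, $e^{-im\chi}z_j\to0$ in $H^1(|x|\le R)$.
\end{proof}

\subsection{Resolution and stability}

\begin{prop}[Resolution]\label{scatter}
Every solution in Proposition~\ref{main} resolves, with $Q_\pm=Q_{a_\pm}$ and $a_\pm=\lim_{t\to\pm\infty}a(t)$.
\end{prop}

\begin{proof}
We treat $t\to+\infty$. The other direction follows from the symmetry $v(t)\mapsto(v_1,-v_2,v_3)(-t)$. By Lemma~\ref{linear},
\[
e^{itH_{m+1}}\beta(t)\to\beta_+,\qquad e^{itH_m}z(t)\to z_+\qquad\text{in }L^2 .
\]
Free waves tend to zero in $L^2_{\rm loc}(\R^2)$, so $\beta(t)$ does too. For $r\le R$, the part of $\beta$ in $s>R'>R$ contributes $O((r/R')^\mu)$ to $Z(r)$. Hence, by \eqref{hardy}, $Z\to0$ uniformly and $Z/r\to0$ in $L^2$ on every disk. By \eqref{zode}, $z$ and $z_r$ are bounded in $L^2$, so $|z|\lesssim r^{-1/2}$. Combining these facts with Lemma~\ref{recovery} gives
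\begin{equation}\label{decay}
\|z\|_\infty+\|z/r\|_2+\|\xi\|_{L^2\cap L^\infty}\to0,\qquad\eta\to0\ \text{ locally uniformly}.
\end{equation}

The last two terms of \eqref{Eexp} therefore tend to zero, and
\[
E(Q_{a(t)})\to E(u)-\tfrac12\|\beta_+\|_2^2 .
\]
By \eqref{mono}, $a(t)$ converges to some $a_+$. Since $\dot\gamma-\omega_{a(t)}\in L^2$, we get $\gamma(t)/t\to\omega_{a_+}$.

By \eqref{zode} and \eqref{decay}, $(\partial_r-m/r)z+\beta\to0$ in $L^2$. The operator $\partial_r-m/r$ is the radial part of $\partial_1+i\partial_2$ on the $m$th mode. It intertwines $H_m$ with $H_{m+1}$, and $\|(\partial_r-m/r)f\|_2=\|\nabla(e^{\pm im\chi}f)\|_2$. Thus $e^{-it\Delta}(e^{-im\chi}z(t))$ converges in $H^1$ to $\phi_+=e^{-im\chi}z_+$, and $\|\nabla\phi_+\|_2=\|\beta_+\|_2$.

Apply Lemma~\ref{map} with $a=a_+$ to $R_{-\gamma(t)}u(t)$ along any sequence of times tending to infinity. This gives \eqref{res}. The energy identity in \eqref{split} was obtained above. The mass identity follows from \eqref{res} and $2M(u)=\|u-\n\|_2^2$.
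\end{proof}

\begin{prop}[Asymptotic stability]\label{stab}
If $Q_{a_*}$ satisfies the conditions on the data in \eqref{hyp} strictly, then it is asymptotically stable.
\end{prop}

\begin{proof}
Let admissible data $u_{0,j}$ converge to $Q_{a_*}$ in $H^1$. By (c), they eventually satisfy \eqref{hyp}, and $a_j(0)\to a_*$, $X_{0,j}+Y_{0,j}\to0$. By \eqref{final},
\[
\sup_t\big(\|\beta_j(t)\|_2+\|z_j(t)\|_2+|a_j(t)-a_*|\big)\to0 .
\]
Lemma~\ref{recovery} and \eqref{zode} then give $e^{-im\chi}z_j\to0$ in $H^1$, uniformly in $t$. Lemma~\ref{map}, applied at arbitrary times $t_j$, shows that the distance from $u_j(t_j)$ to $\mathcal O(Q_{a_*})$ tends to zero. The same bounds give $Q_{\pm,j}\to Q_{a_*}$ and $\phi_{\pm,j}\to0$ in $H^1$.
\end{proof}

\subsection{Completion of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $g_0=0$ and $\Theta=2\arctan r^{-m}$, so that $a_0=0$.

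\emph{The curve.}
For $\sigma\lambda^2$ small, let $\widehat Q_\lambda(x)=Q_0(x/\lambda)$, where $Q_0$ is constructed with parameters $(\lambda^2g,\lambda^2\delta)$. The condition $0\le b\le B\delta r$ is scale invariant. By uniqueness, the waves $Q_a$ with these parameters rescale to $\widehat Q_{\lambda e^{a/m}}$. By \eqref{conv} and \eqref{mono}, $M(\widehat Q_\lambda)\asymp\lambda^2$ is continuous and strictly increasing, and $E(\widehat Q_\lambda)$ is strictly decreasing. We define $Q^{\mathfrak m}$ by parametrizing this curve by its mass.

\emph{Reduction to \eqref{hyp}.}
Let $u_0$ be as in (1). Rescale so that $\theta(1)=\pi/2$. By \eqref{bog},
\[
\|q\|_2^2\le2\delta\mathsf P\le4\delta M\le4\eps_0,\qquad\|p-m\|_\infty\le\eps_0 .
\]
By \eqref{ode}, $|\theta_r+(p/r)\sin\theta|\le|q|$ almost everywhere. Gronwall's inequality shows that $\theta\to\Theta$ uniformly on compact annuli as $\eps_0\to0$. Fix $R$ large. For $r\ge R$, as long as $\theta$ is small we have $p\sin\theta\ge\mu\theta$, and so
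\[
\theta(r)\le(R/r)^\mu\theta(R)+\int_R^r(s/r)^\mu|q|\,ds\le(R/r)^\mu\theta(R)+C\|q\|_2 .
\]
Thus $\theta$ stays small. The same argument applies to $\pi-\theta$ as $r$ decreases to zero. Hence $\|\theta-\Theta\|_\infty\to0$ as $\eps_0\to0$.

In these variables $M\gtrsim1$, so $\sigma\lesssim\eps_0$ and $\sqrt\sigma\|\theta-\Theta\|_2\lesssim\sqrt{\eps_0}$. The last display also gives $\theta^4\lesssim\langle r\rangle^{-4\mu}+\|q\|_2^2\theta^2$. Therefore
\[
\|q\|_2^2\le2\delta\mathsf P\lesssim\delta+\delta M\|q\|_2^2\le\delta+\eps_0\|q\|_2^2 .
\]
So \eqref{hyp} holds strictly, with $K=K(m)$, when $\eps_0$ is small. Proposition~\ref{scatter} proves (1). The same reduction applies to $Q^{\mathfrak m}$, so Proposition~\ref{stab} proves (2).

\emph{Minimality.}
Suppose that $M(u_0)=\mathfrak m$ and $E(u_0)\le E(Q^{\mathfrak m})$. By (1) and \eqref{split}, $M(Q_+)\le\mathfrak m$ and
\[
E(u_0)=E(Q_+)+\tfrac12\|\nabla\phi_+\|_2^2\ge E(Q^{\mathfrak m})+\tfrac12\|\nabla\phi_+\|_2^2 .
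\]
Hence $\phi_+=0$, and $u(t)$ converges to $\mathcal O(Q^{\mathfrak m})$. Applying (2) with initial times tending to infinity gives $u_0\in\mathcal O(Q^{\mathfrak m})$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $g_0=1$ and $\Theta=\Theta_\nu$. The hypotheses give $d(u_0)\lesssim\eps$ and $M(u_0)\lesssim1$. By \eqref{bog}, $\|q(0)\|_2^2\le4\delta M(u_0)\lesssim\delta$. So \eqref{hyp} holds strictly when the $\eps$ of the theorem is small, and Proposition~\ref{scatter} applies.

If $u_0$ is a solitary wave, take a weak limit in \eqref{res} along times at which both rotation angles converge. This shows that $u_0\in\mathcal O(Q_{a_+})$, and Proposition~\ref{stab} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Otherwise there is a sequence of counterexamples with $\kappa\uparrow1$. By \cite[Lemmas 4.1 and 6.5]{JSY}, along a subsequence their polar angles converge in $H^1\cap L^\infty$ to some $\Theta_\nu$ with $0<\nu<m-1$. The proof of the latter lemma also gives $E+\omega M<4\pi m$. This contradicts Theorem~\ref{thm2}.
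\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The map $R_tu(t)$ solves \eqref{eq} with $g=0$ and $\delta=1/2$. For these values $E=\frac12\int(|\nabla u|^2+1-u_3^2)-M$. Theorem~\ref{thm1} applies.
\end{proof}

\end{document}
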